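# Drude weight and total optical weight in a $t$-$t'$-$J$ model: a controlled $1/N$ expansion down to zero doping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the optical weight of the U(3) $t$-$t'$-$J$ model on the infinite square lattice is linear in the hole doping $\delta$ at fixed large $N$. In an explicit range of parameters, the total weight is $K=4t'N^2\delta(1-\delta)[1+O(1/N)]$, uniformly as $\delta\to0$. All but a fraction $O(N^{-1/2})$ of it lies below any fixed fraction of the bandwidth. At fixed doping we also prove that the first quantum correction gives $K$ and the absorption spectrum up to $o(N)$. We obtain the line shape and the small-doping slopes in closed form, and find that the zero-frequency limit of the absorption scales as $\delta^{3/2}$.

## I. Introduction

The optical weight of a doped Mott insulator counts its mobile carriers, and is expected to vanish linearly at half-filling. Psaltakis [1] found this behavior for the Drude weight $D$ and the total weight $K$ within the $1/N$ expansion of Psaltakis and Papanicolaou [2]. The same expansion gives the optical absorption [3] and the superfluid weight [4].

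These calculations are formal. They carry no error estimates, and they expand around a hole condensate, which presupposes $N\delta\gg1$. They therefore do not control the Mott transition itself, $\delta\to0$ at fixed $N$. Nor can a uniform metal be taken for granted. At $t'=0$ the classical model phase separates [5], and numerical work on the case $N=1$, the bosonic $t$-$J$ model, finds stripes and pair density waves [6]. We know of no earlier rigorous results on the optical weights of this model.

The Hamiltonian is
$$H=-\sum_{i,j}t_{ij}\chi_i^{0\mu}\chi_j^{\mu0}+\frac J2\sum_{\langle i,j\rangle}\left(\chi_i^{\mu\nu}\chi_j^{\nu\mu}-\chi_i^{\mu\mu}\chi_j^{\nu\nu}\right),\tag{1}$$
with $t_{ij}=t$ for nearest neighbors and $t_{ij}=-t'$ for next-nearest neighbors. Here $\chi_i^{ab}=a^\dagger_{ia}a_{ib}$, and each site holds $N$ bosons in the modes $0$ (hole) and $\mu=\uparrow,\downarrow$. We write $k_i=\chi_i^{00}$, $n_i=N-k_i$, $\delta=\langle k_i\rangle/N$ and $n=1-\delta$.

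Throughout we assume $t\ge0$, $0<J<4t'$ and $0<\delta<\delta_*$, where
$$\delta_*=\left(1-\frac{2\tau}{\sqrt{J(4t'-J)}}\right)\frac{J}{J+2\Gamma},\qquad \tau=\max(t-2t',0),\qquad \Gamma=\frac{\tau(t+2t')}{t'}.\tag{2}$$
For $t\le2t'$ all dopings are allowed. All four parameter sets of Ref. [1] are covered at 10% doping.

Our main result, Theorem 1, is the linear law with an error that is itself proportional to $\delta$. It holds even with far less than one hole per site. Theorem 2 shows that the order-$N$ terms of Refs. [1,3] are exact, with the infinite-volume limit taken first.

Two limitations should be stated at the outset. The constants are not computed, so the theorems are informative only for large $N$. Also, the lower bounds concern the Drude weight at finite frequency resolution. For the weight at exactly zero frequency we prove only an upper bound.

Section II defines the weights. Section III states the theorems, Sec. IV derives the closed forms, and Sec. V concludes. The proofs are in the Appendices.

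## II. Kubo formalism

Consider an even torus with $\Lambda$ sites and fixed hole number, and average over its ground states. With unit charge, the current and the total weight are [1,7]
$$\mathcal J_\alpha=i\sum_{i,j}t_{ij}(\mathbf R_i-\mathbf R_j)_\alpha\chi_i^{0\mu}\chi_j^{\mu0},\qquad K=-\frac{\langle\mathcal DH\rangle}{2\Lambda},\qquad \mathcal D=t\partial_t+2t'\partial_{t'}.\tag{3}$$
The bandwidth is of order $N$, so we measure frequencies in units of $N$. The absorption is $\sigma(\omega)d\omega=\frac\pi2\mathcal S(d\omega)$, where $\mathcal S$ has an atom
$$\frac1\Lambda\sum_{\alpha=x,y}\frac{|\langle m|\mathcal J_\alpha|0\rangle|^2}{E_m-E_0}\quad\text{at}\quad\omega=\frac{E_m-E_0}N$$
for each excited state $m$. Kohn's Drude weight is $D=K-\mathcal S((0,\infty))$.

The even moments of $\mathcal S$ are expectations of local operators. With $\mathcal J_{\alpha,1}=\mathcal J_\alpha$ and $\mathcal J_{\alpha,l+1}=[H,\mathcal J_{\alpha,l}]$,
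$$\int\omega^{2l}\mathcal S(d\omega)=\frac1{2N^{2l}\Lambda}\sum_\alpha\big\langle[\mathcal J_{\alpha,l}^\dagger,[H,\mathcal J_{\alpha,l}]]\big\rangle,\qquad l\ge1.\tag{4}$$

We let $\Lambda\to\infty$ at fixed $N$ and $\delta$, along any subsequence on which the state, $D$ and $\omega^2\mathcal S$ converge. All results hold for every such limit. The limit state is invariant under translations, lattice inversion, and the group U(2) of spin and phase rotations. By equivalence of ensembles, it minimizes the energy per site $\mathcal E$ among translation-invariant states of doping $\delta$.

The Drude weight at resolution $\eta>0$ is
$$D(\eta)=K-\mathcal S((\eta,\infty)),\qquad\text{so that}\qquad D\le D(\eta)\le K.\tag{5}$$

## III. $1/N$ expansion

### A. Classical ground state

Label the sites of a plaquette $P$ cyclically by $a=1,\dots,4$. Put $m_i=k_i-N\delta$ and
$$p_{ij}=\chi_i^{\mu\nu}\chi_j^{\nu\mu}=2\mathbf S_i\cdot\mathbf S_j+\tfrac12n_in_j\ge-N,\qquad \hat u_\mu=\chi_1^{\mu0}+\chi_3^{\mu0},\qquad \hat v_\mu=\chi_2^{\mu0}+\chi_4^{\mu0}.$$
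Since $\chi^{0\mu}\chi^{\mu0}=k(N+2-k)$, every translation-invariant state of doping $\delta$ has energy per site
$$N^2E_0-8t'N\delta+\langle\hat G\rangle,\qquad E_0=-4t'n\delta-Jn^2,\tag{6}$$
where
$$\hat G=t'(\hat u^\dagger\hat u+\hat v^\dagger\hat v)-\frac t2(\hat u^\dagger\hat v+\hat v^\dagger\hat u)+\frac J4\sum_ap_{a,a+1}+t'\sum_am_a^2-\frac J4(m_1+m_3)(m_2+m_4).\tag{7}$$

Classically a site is a unit vector $z_i=(h_i,s_i)\in\mathbb C\oplus\mathbb C^2$, taken modulo phase, and $\chi^{ab}\to Nz_a\bar z_b$. Then $\hat G/N^2$ becomes a function $g$, obtained from (7) by the replacements
$$\hat u\to u=\bar h_1s_1+\bar h_3s_3,\quad \hat v\to v=\bar h_2s_2+\bar h_4s_4,\quad m_a\to|h_a|^2-\delta,\quad\sum_ap_{a,a+1}\to\Theta=\sum_a|s_a^\dagger s_{a+1}|^2.$$

**Lemma 1.** *Let $\delta_1<\delta_*$. There is $c>0$ such that, for $0\le\delta\le\delta_1$,*
$$g\ge c\Big[|u|^2+|v|^2+\Theta+\sum_a(|h_a|^2-\delta)^2\Big].\tag{8}$$

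On any square cluster, and for $\delta>0$, the common zeros of the $g$'s form a single free U(2) orbit $\mathcal M$. It is the orbit of
$$z^\circ:\quad h_i=\sqrt\delta,\quad s_i=\sqrt n\,U_ie_+,\qquad U_i=\mathrm{diag}\big((-1)^{R_{ix}},(-1)^{R_{iy}}\big),\quad e_\pm=(1,\pm1)/\sqrt2.$$
This is the phase-modulated antiferromagnet of Ref. [2]. Lemma 1 shows that it is the global classical minimum, among uniform and nonuniform states alike.

### B. The linear law

**Theorem 1.** *Let $\delta_1<\delta_*$ and $K_0=4t'\delta(1-\delta)$. There is a constant $C$, depending only on $t,t',J,\delta_1$, such that for all $N\ge1$, $0<\delta\le\delta_1$ and $\eta>0$,*
$$|K-N^2K_0|\le CN\delta,\qquad 0\le K-D(\eta)\le \frac{CN^{3/2}\delta}{\eta^2}.\tag{9}$$

Thus, for each $\eta$ and each sufficiently large fixed $N$, both $K$ and $D(\eta)$ lie between positive multiples of $\delta$ all the way to half-filling.

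The difficulty is that the zero-point energy of the undoped magnet, of order $N$ per site, is not known exactly and can far exceed the energy of the holes. Appendix B uses reflection positivity to subtract it, at a cost proportional to the number of holes.

### C. Quantum fluctuations

Near $z^\circ$, take $h_i=(1-|s_i|^2)^{1/2}$ and write
$$s_i=U_i\,e^{i\phi_1/\sqrt{n\delta}}\left[(|s_i|^2-|w_i|^2)^{1/2}e_++w_ie_-\right],\qquad |s_i|^2=n+2\sqrt{n\delta}\,\xi_1,\qquad w_i=\xi_2+i\phi_2 .$$
To first order, the $\xi_l+i\phi_l$ are orthonormal complex coordinates. On quantization they become Holstein–Primakoff (HP) bosons divided by $\sqrt N$. Define
$$\epsilon=4t'(1-\cos q_x\cos q_y),\qquad d=2t(\cos q_x-\cos q_y),\qquad\gamma=\tfrac12(\cos q_x+\cos q_y).$$

Let $\psi_i$ be the spinor $U_i^{-1}\bar h_is_i$ in the basis $e_\pm$. The hopping energy is $\sum_{\mathbf q}\psi^\dagger(\epsilon+d\sigma_1-4t')\psi$, and the linear fluctuation of $\psi$ is
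$$\big((\delta-n)\xi_1+i\phi_1,\ \sqrt\delta\,(\xi_2+i\phi_2)\big).\tag{10}$$
Neighboring spinors have overlap $\pm\sqrt n(w_j+\bar w_i)$ to first order. The quadratic part of $\sum_Pg$ is therefore $H_2=\sum_{\mathbf q}(\xi^\dagger\mathsf A\xi+\phi^\dagger\mathsf B\phi)$, with
$$\mathsf A=\begin{pmatrix}\epsilon(\delta-n)^2+4n\delta(4t'-J\gamma)&d(\delta-n)\sqrt\delta\\ d(\delta-n)\sqrt\delta&\epsilon\delta+2Jn(1+\gamma)\end{pmatrix},\quad \mathsf B=\begin{pmatrix}\epsilon&d\sqrt\delta\\ d\sqrt\delta&\epsilon\delta+2Jn(1-\gamma)\end{pmatrix}.\tag{11}$$
By Lemma 1 these matrices are positive definite apart from four Goldstone modes. These are $\phi_1,\phi_2$ at $\mathbf q=0$ and $\phi_1,\xi_2$ at $\mathbf Q=(\pi,\pi)$.

The squared frequencies $\omega_{1,2}^2$ are the eigenvalues of $\mathsf{AB}$. Put
$$\Omega=\omega_1+\omega_2=\left(\mathrm{Tr}\,\mathsf{AB}+2\sqrt{\det\mathsf A\det\mathsf B}\right)^{1/2},\qquad r=\sqrt{\det\mathsf A/\det\mathsf B},$$
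and let $\int_q$ denote the Brillouin-zone average. The vacuum energy of the normally ordered $H_2$ is
$$E_1=\tfrac12\int_q\Omega-\tfrac14\int_q\mathrm{Tr}(\mathsf A+\mathsf B)=\tfrac12\int_q\Omega-2t'(1+\delta)-Jn.$$
Finally, define
$$M^2=t^2n^2\delta\,\sin^2q_x\,\frac{(F_1+rF_2)^2}{r\,\Omega^2},\tag{12}$$
$$F_1=(n-\delta)\left[4t'\sin^2q_y+2J(1+\gamma)\right]+4\delta(4t'-J\gamma),\qquad F_2=4t'\sin^2q_y+2J(1-\gamma).$$

**Theorem 2.** *Fix $0<\delta<\delta_*$ and put $K_1=-\frac12\mathcal DE_1$. As $N\to\infty$, for every $\eta>0$,*
$$K=N^2K_0+NK_1+o(N),\qquad K-D(\eta)=2N\int_{q:\,\Omega>\eta}\frac{M^2}{\Omega}+o(N).\tag{13}$$
*In particular $D\le N^2K_0+ND_1+o(N)$, where $D_1=K_1-2\int_qM^2/\Omega$.*

The coefficients $K_1$ and $D_1$ are those of Ref. [1]. For $t>0$ we have $D_1<K_1$, so the mass enhancement $K-D>0$ is a property of the exact ground state at large $N$.

## IV. Explicit results

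**Line shape.** In Ref. [1] the current matrix element is a trace over products of $4\times4$ matrices. We show that it reduces to (12).

Up to sign, the current $\mathcal J_x$ has symbol $\sum_{\mathbf q}\psi^\dagger\,\partial_{q_x}(\epsilon+d\sigma_1)\,\psi$. It has no linear term, because the derivative vanishes at $\mathbf q=0$. By (10), its quadratic term is $-2\,\mathrm{Im}\sum_{\mathbf q}\xi^\dagger\mathsf V\phi$, where
$$\mathsf V=\sin q_x\begin{pmatrix}4t'(\delta-n)\cos q_y&-2t(\delta-n)\sqrt\delta\\-2t\sqrt\delta&4t'\delta\cos q_y\end{pmatrix}.$$
The positive solution of $\mathsf{WBW}=\mathsf A$ is $\mathsf W=(\mathsf A+r\,\mathrm{adj}\,\mathsf B)/\Omega$, and $\det\mathsf W=r$. Choose vectors with $\mathsf A\mathbf x_l=\omega_l\mathsf W\mathbf x_l$ and $\mathbf x_l^T\mathsf W\mathbf x_{l'}=\delta_{ll'}$. Expanding $\xi$ in the $\mathbf x_l$ and $\phi$ in the $\mathsf W\mathbf x_l$ diagonalizes $H_2$.

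Since $\mathsf V$ is odd in $\mathbf q$, the current creates only pairs with one quantum from each branch. Up to sign, the amplitude is
$$M=\tfrac12\mathbf x_1^T(\mathsf{VW}-\mathsf{WV}^T)\mathbf x_2=\frac{(\mathsf{VW})_{12}-(\mathsf{VW})_{21}}{2\sqrt r}.$$
Now use $\epsilon+4t'\cos q_y(\cos q_x-\cos q_y)=4t'\sin^2q_y$. The $12$ entry minus the $21$ entry equals $2tn\sqrt\delta\sin q_x\,F_1$ for $\mathsf{VA}$, and $2tn\sqrt\delta\sin q_x\,F_2$ for $\mathsf V\,\mathrm{adj}\,\mathsf B$. This gives (12).

**Slopes at half-filling.** Let $\zeta=\sqrt{1-\gamma^2}$ and $\Omega_0=\epsilon+2J\zeta$. Then
$$\lim_{\delta\to0}\frac{K_1}\delta=2t'-\int_q\frac{\epsilon}{2\zeta}+J\int_q\frac{d^2(1+\zeta)}{\Omega_0^2},\tag{14}$$
$$\lim_{\delta\to0}\frac{K_1-D_1}\delta=4t^2\int_q\Big(1+\frac1\zeta\Big)\frac{\sin^2q_x\,(4t'\sin^2q_y+2J\zeta)^2}{\Omega_0^3}.\tag{15}$$

To prove these, let $\varrho$ be the distance from $\mathbf q$ to $\{0,\mathbf Q\}$. For small $\delta$, Eq. (11) gives $\Omega\asymp\varrho$. It also gives $r\asymp\varrho^{-2}(\varrho^2+\delta)^{1/2}$ near $0$ and $r\asymp(\varrho^2+\delta)^{1/2}$ near $\mathbf Q$. It follows that $M^2/(\delta\Omega)\le C/\varrho$ and $|\Omega-\Omega_0|\le C\delta$, so the limits may be taken under the integrals.

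At $\delta=0$ we have $r=(1+\gamma)/\zeta$ and $F_1+rF_2=(1+r)(4t'\sin^2q_y+2J\zeta)$, which yields (15). Differentiating $\Omega$ gives
$$\partial_\delta\Omega|_{\delta=0}=8t'-2\epsilon-2J(\gamma+\zeta)+\frac\epsilon\zeta-\frac{d^2(1+1/\zeta)}{\Omega_0}.$$
The quotient $[E_1(\delta)-E_1(0)]/\delta$ is concave in $(t,t')$, and $E_1(0)$ does not depend on the hoppings. Hence $\mathcal D$ commutes with the limit, and (14) follows.

**Residual absorption.** The limiting line shape is $\sigma_1(\omega)=(\pi/\omega)\int_qM^2\,\delta(\omega-\Omega)$. It was noted in Refs. [3,4] that $\sigma_1(0^+)$ is finite and that $\sigma_1(0^+)/\delta$ is depressed near half-filling. We can now evaluate it.

The neighborhood of $\mathbf q=0$ contributes $O(\omega^2)$. Near $\mathbf Q$ we have $\Omega\simeq(c_h+c_s)\varrho$, where
$$c_h^2=8t'n\delta(4t'+J),\qquad c_s^2=2Jn(4t'\delta+Jn).$$
There $r\to c_hc_s/(8t'Jn)$ and $F_1+rF_2\to c_h(c_h+c_s)/(2t'n)$. Angular integration gives
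$$\sigma_1(0^+)=\frac{t^2Jn\delta\,c_h}{2t'c_s(c_h+c_s)^2}\ \simeq\ \frac{t^2}{2J^2}\sqrt{4+\frac J{t'}}\ \delta^{3/2}\qquad(\delta\to0).\tag{16}$$

**Range of doping.** For $(t'/t,\,t/J)=(0.45,1)$, $(0.45,1.5)$, $(0.40,1)$ and $(0.40,1.5)$, Eq. (2) gives $\delta_*\approx0.42$, $0.34$, $0.17$ and $0.13$.

These values are only sufficient, but some restriction is needed. In the third case $E_0/J=-1.6n+0.6n^2$, while the uniform ferromagnet has energy $-2.4n+2.4n^2$ in the same units. The common tangent touches at $n=2/3$ and $n=1/3$. For $1/3<\delta<2/3$ a mixture therefore has lower energy than $z^\circ$. The maximum of $D$ reported at $\delta=0.36$ in Ref. [1] lies in this interval.

## V. Conclusions

The linear growth of the optical weight away from the Mott insulator holds for the exact ground state of (1) at every sufficiently large fixed $N$. The slope is $4t'N^2[1+O(1/N)]$, and the weight is concentrated in a peak much narrower than the band. At fixed doping, the first quantum correction is asymptotically exact and has the closed forms (12)–(16).

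Three questions remain open:

- a lower bound on the weight at exactly zero frequency;
- the validity of (14) and (15) when $\delta\to0$ is taken before $N\to\infty$;
- the case $N=1$, with bosonic or fermionic holes.

## Appendix A: Proof of Lemma 1

**A spinor inequality.** Let $y_a$ be arbitrary complex numbers and put $u=y_1s_1+y_3s_3$, $v=y_2s_2+y_4s_4$. Let $\rho_u=s_1s_1^\dagger+s_3s_3^\dagger$ and $\rho_v=s_2s_2^\dagger+s_4s_4^\dagger$, with traces $n_u,n_v$. Define
$$\lambda=\frac{\Theta}{n_un_v},\qquad Y_u=(|y_1|^2+|y_3|^2)n_u,\qquad Y_v=(|y_2|^2+|y_4|^2)n_v.$$
We claim that
$$t'(|u|^2+|v|^2)-t\,\mathrm{Re}\,u^\dagger v\ \ge\ -\frac\Gamma4(Y_u+Y_v)\min(\lambda,\tfrac12).\tag{A1}$$

For $t\le2t'$ the left side is nonnegative, and it is nonnegative also if $n_un_v=0$. Otherwise, work in an eigenbasis of $\rho_u$. Minimizing over $u_\uparrow$ and $v_\downarrow$ bounds the left side below by $-\frac\Gamma4(|u_\downarrow|^2+|v_\uparrow|^2)$. By Cauchy–Schwarz this is at least $-\frac\Gamma4(Y_ua+Y_vb)$, where $a=(\rho_u)_{\downarrow\downarrow}/n_u$ and $b=(\rho_v)_{\uparrow\uparrow}/n_v$.

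Interchanging the basis vectors replaces $(a,b)$ by $(1-a,1-b)$. One of the two choices therefore gives $Y_ua+Y_vb\le\frac12(Y_u+Y_v)$. Also $\Theta=\mathrm{Tr}\rho_u\rho_v$, so $\lambda=a+b-2ab$. If $\lambda<\frac12$, then $(1-2a)(1-2b)>0$ and we may choose $a,b<\frac12$. In that case $a,b\le\lambda$. This proves (A1).

**Nonnegativity of $g$.** Put $x\pm\Delta=\frac12(|h_1|^2+|h_3|^2),\ \frac12(|h_2|^2+|h_4|^2)$. The density terms of $g$ are at least
$$(4t'-J)(x-\delta)^2+(4t'+J)\Delta^2.\tag{A2}$$
Call the remaining terms $g_s$, and let $x_0=J/(J+2\Gamma)$.

If $x\ge x_0$, use $|u^\dagger v|\le2x\sqrt\Theta$. Then
$$g_s\ge-2\tau x\sqrt\Theta+\tfrac J4\Theta\ge-4\tau^2x^2/J.$$
The first term of (A2) dominates this whenever $\delta\le\delta_*$.

If $x\le x_0$, use (A1) with $y_a=\bar h_a$. Here $Y_u+Y_v=8[x(1-x)-\Delta^2]$ and $n_un_v=4[(1-x)^2-\Delta^2]$. Since $2\Gamma x\le J(1-x)$,
$$g_s\ge-\tfrac18\max\{0,\ \Gamma(Y_u+Y_v)-Jn_un_v\}\ge-\tfrac12J\Delta^2.$$
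The second term of (A2) dominates this. Hence $g\ge0$.

**Coercivity.** The function $g$ is linear in the couplings, and $\delta_*$ is continuous in them. Apply $g\ge0$ at the couplings $(t,t'-4c,J-4c)$ with $c$ small. The remainder is at least the right side of (8), because $(m_1+m_3)(m_2+m_4)\le\sum_am_a^2$. ∎

## Appendix B: Proof of Theorem 1

Constants are independent of $N$ and $\delta$, and are locally uniform in the couplings. We may take $N$ large. For bounded $N$, the local operators in (3) and (4) are bounded and vanish in the absence of holes, so (9) is immediate.

### 1. Coherent states

Represent states as polynomials $\Psi$, homogeneous of degree $N$ in each $z_i$, with $a^\dagger$ acting by multiplication. Normalize the measure on the unit spheres so that $\int|\Psi|^2=\|\Psi\|^2$. The Toeplitz operator $T_f$ is defined by $\langle\Psi|T_f|\Psi\rangle=\int f|\Psi|^2$, and we write $\mathbb Ef=\langle T_f\rangle$.

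On a fixed finite cluster the following expansions hold in operator norm [8,9]. A polynomial $O$ of degree $l$ in the $\chi$'s, with classical symbol $f$, satisfies
$$O=N^lT_f+N^{l-1}T_{f_1}+O(N^{l-2}),\tag{B1}$$
where $f_1$ is a polynomial with the same symmetries. For smooth complex $F$,
$$T_F^\dagger T_F=T_{|F|^2}-N^{-1}T_{|\bar\partial F|^2}+O(N^{-2}).\tag{B2}$$

### 2. Upper bound on the energy

Let $e_N\in[-N,0]$ be the ground-state energy per bond of $\sum p_{ij}$ without holes. For spin $S=N/2$, the infrared bound [10] shows that the mean square staggered magnetization per site is at least $S^2-CS$.

Decompose an infinite-volume limit into states ergodic under even translations. One of these has energy $e_N$ and staggered magnetization at least $S-C$. Its number $n_i^-$ of minority-spin bosons thus has bounded mean. Average this state over rotations about the Néel axis.

On each site, rotate the majority mode into the hole mode with amplitude $(-1)^{R_{ix}}\sqrt{\delta'}$. Choose $\delta'=\delta[1+O(1/N)]$ so that the doping is $\delta$. Taking the vacuum expectation in the original hole modes gives the following.

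- The operator $p_{ij}$ becomes $(1-\delta')p_{ij}$.
- The operator $n_i$ becomes $N-\delta'(N-n_i^-)$.
- Nearest-neighbor hopping changes the axial spin, so its mean is zero.
- The hopping energy of a diagonal bond becomes $-2t'\delta'(1-\delta')(N-n_i^-)(N-n_j^-)$, plus a spin-flip term of mean at most $C\delta N(1+\langle n_i^-+n_j^-\rangle)$.

Since $0\le n_i^-\le N$ and $\langle n_i^-\rangle\le C$, we obtain
$$\mathcal E\le N^2E_0+Je_N+CN\delta.\tag{B3}$$

### 3. A plaquette inequality

Put $\tilde p=p+N\ge0$, $\hat\Theta=\sum_a\tilde p_{a,a+1}$ and $k_P=\sum_ak_a$. Define the weight $W(k)=\min(1,bk/N)$. We claim that, for small $\theta,c>0$ and a large constant $b\ge2$,
$$\hat G\ge\frac J4\sum_ap_{a,a+1}-(1-\theta)\frac J4W(k_P)\hat\Theta+c\sum_am_a^2-Ck_P.\tag{B4}$$
Every term commutes with $k_P$, so we may fix its value.

*Case $k_P\ge N/b$.* Here $W=1$. The difference of the two sides, without the last term, has symbol $g-\theta J\Theta/4-c\sum_a(|h_a|^2-\delta)^2$. This is nonnegative by Lemma 1. By (B1) the difference is at least $-CN\ge-Cbk_P$.

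*Case $k_P<N/b$.* The density terms of (7) are at least $(t'-J/4)\sum_a m_a^2$. For the hopping terms, note that $\chi_a^{\mu0}\Psi=s_{a\mu}\,\partial\Psi/\partial h_a$. Their expectation is therefore exactly the integral of the left side of (A1), with unit spinors $\hat s_a=s_a/|s_a|$ and $y_a=|s_a|\,\partial\Psi/\partial h_a$. By (A1) it is at least
$$-\frac\Gamma8\int\Theta(\hat s)\sum_a\Big|\frac{\partial\Psi}{\partial h_a}\Big|^2=-\frac\Gamma8(N+2)\Big\langle k_P\sum_a\frac{p_{a,a+1}+n_a+n_{a+1}+2}{(n_a+2)(n_{a+1}+2)}\Big\rangle.$$
The equality uses two facts. First, $\int|\partial\Psi/\partial h_a|^2=(N+2)\langle k_a\rangle$. Second, the unit vector along the spin has Toeplitz operator $2\mathbf S_a/(n_a+2)$.

Since $n_a\ge N/2$, the hopping terms are at least $-\frac32\Gamma(k_P/N)\hat\Theta-Ck_P$. Choosing $(1-\theta)Jb\ge6\Gamma$ proves (B4).

### 4. A weighted chessboard estimate

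Tile a torus by $\ell\times\ell$ blocks $B$, with an even number in each direction. Let $k_B$ be the hole number of $B$, and define
$$Z_B=W(k_B)\sum_{\langle i,j\rangle\subset B}\tilde p_{ij},\qquad H'=\sum_{\langle i,j\rangle}p_{ij}-\sum_BZ_B+\frac14{\sum}'(k_i-k_j)^2.$$
The primed sum runs over bonds joining different blocks.

On such a bond $H'$ contains $2\mathbf S_i\cdot\mathbf S_j+\frac14(n_i^2+n_j^2)$. After the usual sublattice rotation, $H'$ is therefore reflection positive across block boundaries. It also commutes with every $k_i$.

Apply the chessboard estimate [11] to the projectors onto fixed hole configurations, and let the temperature tend to zero. For each hole configuration this gives $H'\ge\ell^2\sum_Be(B)$. Here $e(B)$ is the ground-state energy per site of $H'$ when the configuration of $B$ is reflected over the whole torus. The primed sum vanishes for that configuration.

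We claim that
$$e(B)\ge2e_N-Ck_B,\tag{B5}$$
with $e_N$ evaluated on the same torus. Write $W=W(k_B)$. Each bond of the reflected system contributes at least $(1-W)\tilde p-N$. If $W\ge\frac12$, then $e(B)\ge-2N\ge-4bk_B$, which suffices.

If $W<\frac12$, then $k_B<N/4$, and we fill the holes using the optimal cloning map [12]. Adding one boson by $\rho\mapsto a_\mu^\dagger\rho\,a_\mu/(n_i+2)$ multiplies $\mathbf S_i$ by $(n_i+3)/(n_i+2)$. Filling site $i$ completely therefore multiplies it by $\kappa_i=(N+2)/(n_i+2)$. The variational principle for the undoped magnet gives
$$\sum_{\langle i,j\rangle}\left[\kappa_i\kappa_jp_{ij}+\tfrac12(N^2-\kappa_in_i\,\kappa_jn_j)\right]\ge2\Lambda e_N.$$
Now $\kappa_in_i=N-2k_i/(n_i+2)$ and $1\le\kappa_i\kappa_j\le\bar\kappa=1+Ck_B/N$. Since $\tilde p\ge0$, we also have $\kappa_i\kappa_jp\le\bar\kappa p+(\bar\kappa-1)N$. Together with $e_N\le0$, these give $\sum p_{ij}\ge2\Lambda(e_N-Ck_B)$. Hence
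$$e(B)\ge2(1-W)(e_N-Ck_B)-2WN,$$
and (B5) follows.

Evaluate $H'$ in the infinite-volume ground state restricted to a large square. Closing the square periodically changes only a boundary term. A fraction $1/\ell$ of the bonds join different blocks, so the mean of $p$ over bonds obeys
$$\langle p\rangle\ge e_N+\frac{\langle Z_B\rangle}{2\ell^2}-\frac{\langle m^2\rangle}{\ell}-C_\ell N\delta.$$
Each bond lies in at most two plaquettes of $B$, so $\langle Z_B\rangle\ge\frac12(\ell-1)^2\langle W(k_P)\hat\Theta\rangle$. Insert both bounds in (B4) and fix $\ell$ large. This gives
$$\langle\hat G\rangle\ge Je_N+c\left(\langle m^2\rangle+\langle Z_B\rangle\right)-CN\delta.$$
Comparison with (6) and (B3) yields
$$|\mathcal E-N^2E_0-Je_N|\le CN\delta,\qquad\langle m^2\rangle+\langle Z_B\rangle\le CN\delta,\qquad\mathbb Eg\le C/N.\tag{B6}$$

### 5. The total weight

Let $\mathcal E(s)$ be the energy at hoppings $(1+s)t$ and $(1+2s)t'$. Using the $s=0$ ground state as a trial state gives
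$$\mathcal E(s)\le\mathcal E(0)-2sK.\tag{B7}$$
By (B6), $\mathcal E(s)-\mathcal E(0)=-2sN^2K_0+O(N\delta)$. Two fixed small values of $s$ of opposite signs give the first bound in (9).

### 6. The absorption

Let $j$ be the density of $\mathcal J_\alpha$ at the origin, and put $O=[j,[H,\mathcal J_\alpha]]$. By (4) and Chebyshev's inequality, it suffices to show that $\langle O\rangle\le CN^{7/2}\delta$.

The operator $O$ has degree four and is supported in a fixed square $X$, which we may take inside $B$. It commutes with the hole number $k_X$ and vanishes for $k_X=0$. Put $|h|^2=\sum_{i\in X}|h_i|^2$ and $G=\sum_{P\subset X}g$. We first show that its symbols in (B1) satisfy
$$|f|\le C|h|^2\sqrt G,\qquad|f_1|\le C(|h|^2+\sqrt G).\tag{B8}$$

The symbol $f$ is a double Poisson bracket, and it has three properties.

(i) Every monomial of $f$ contains a factor $\bar h_ih_j$.

(ii) If the directions $\hat s_i$ form a Néel pattern, with arbitrary phases, then $f=O(|h|^4)$. To see this, write the parts of the hopping and the current that are bilinear in $h$ as matrices $\mathsf K(s)$ and $\mathsf J(s)$. For a Néel pattern both are convolutions, up to a common gauge transformation, so they commute. The exchange flow multiplies all spinors by one phase, so it leaves $\mathsf J$ fixed. Hence the bilinear part of $\{H,\mathcal J_\alpha\}$ vanishes, and so does that of $f$.

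(iii) The function $f$ vanishes on the orbit $\mathcal M$ of any doping. Indeed, $\mathcal J_\alpha$ is stationary there, and so is $H$ after subtracting a multiple of the conserved hole number. Their bracket therefore has zero gradient.

By (i), only small $G$ needs attention, and then each $|s_i|$ is bounded below. By Lemma 1, the $\hat s_i$ lie within $C\sqrt G$ of a Néel pattern. Moving them there changes $f$ by at most $C|h|^2\sqrt G$.

Next raise every $|h_i|$ to the largest of them, and adjust the phases so that $u=v=0$ on each plaquette. By Lemma 1 this moves $h$ by at most $C\sqrt G/|h|$. By (ii), the gradient along the way is $O(|h|^3)$. By (iii), $f=0$ at the end point. This proves the bound on $f$.

Now evaluate (B1) in a Néel coherent state without holes, where $\langle O\rangle=0$. The bound on $f$, taken at $\delta=0$, gives $\mathbb E|f|=O(N^{-3/2})$. So $f_1$ vanishes at Néel configurations with $h=0$. Since $f_1$ is smooth and even in $h$, the second bound in (B8) follows.

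Return to the ground state and project it onto $k_X\ge1$, without normalizing. This leaves $\langle O\rangle$ unchanged. Denote the resulting measure by $\mathbb E'$, and put $\nu=\min(1,N\delta)$. Then
$$\mathbb E'1\le C\nu,\qquad\mathbb E'|h|^2\le C\delta,\qquad\mathbb E'|h|^4\le C(\delta^2+\delta/N),\qquad\mathbb E'G\le C\nu/N.$$
The first three bounds follow from $\langle k\rangle=N\delta$ and (B6). For $N\delta\ge1$, the last follows from $\mathbb E'G\le\mathbb EG$. For $N\delta<1$, use $g\le C(|h|^2+\Theta+\delta^2)$. On $k_X\ge1$ we have $W(k_B)\ge1/N$, so $\mathbb E'\Theta\le C(\langle Z_B\rangle+\nu)/N\le C\delta$.

By (B8) and Cauchy–Schwarz, $\mathbb E'|f|\le C\delta N^{-1/2}$ and $\mathbb E'|f_1|\le C\delta N^{1/2}$. The remainder in (B1) contributes $CN^2\nu\le CN^3\delta$. Hence $\langle O\rangle\le CN^{7/2}\delta$. ∎

## Appendix C: Proof of Theorem 2

The doping is now fixed. By (B6), the measure $\mathbb E$ concentrates on $\mathcal M$ on every finite cluster. The first step below is an infinite-volume analogue of Melin's estimate for Toeplitz operators [13].

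### 1. Lower bound on the fluctuations

By Lemma 1, $g$ has a nondegenerate minimum modulo the free U(2) action. The Morse lemma and a cutoff give a smooth invariant map $R$, from plaquette configurations to $\mathbb R^{12}$, with $|R|^2\le g$ and equality near $\mathcal M$. Its support can be taken arbitrarily close to $\mathcal M$.

Let $R_x$ be the translates of $R$. Their linearization in $(\xi,\phi)$ is a convolution whose symbol $\mathsf R(\mathbf q)$ satisfies $\mathsf R^\dagger\mathsf R=\mathsf A\oplus\mathsf B$. The spectral measures of the stationary fields $\sqrt N R_x$ have bounded mass. Let $\mathcal C$ be any limit point.

Let $F$ be a finite complex linear combination of components of the $R_x$. Since $T_F^\dagger T_F\ge0$, Eq. (B2) gives $\liminf N\,\mathbb E|F|^2\ge|\bar\partial F|^2(z^\circ)$. Apply this to both $F$ and $\bar F$. With $\Sigma$ the symplectic matrix of $(\xi,\phi)$ and $dq$ the normalized measure on the zone, the result is
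$$\mathcal C-\tfrac14\mathsf R\mathsf R^\dagger dq\ \ge\ \pm\tfrac i4\mathsf R\Sigma\mathsf R^\dagger dq.$$

If Hermitian matrices satisfy $Y\ge\pm Z$, then $\mathrm{Tr}\,Y\ge\mathrm{Tr}|Z|$, with equality only for $Y=|Z|$. One sees this by compressing to the positive, negative and null subspaces of $Z$. The nonzero eigenvalues of $i\mathsf R\Sigma\mathsf R^\dagger$ are $\pm\omega_1$ and $\pm\omega_2$. Therefore
$$\liminf N\,\mathbb E|R|^2\ \ge\ g_*=\tfrac14\int_q\mathrm{Tr}(\mathsf A+\mathsf B)+\tfrac12\int_q\Omega.\tag{C1}$$
Equality determines $\mathcal C$ uniquely. It is then the antinormally ordered covariance in the vacuum of $H_2$, which satisfies the same inequalities and has trace $g_*$.

### 2. Matching upper bound

Add a small mass to $H_2$ and take the Gaussian vacuum. Restrict it to large boxes, form the product over boxes, and truncate each factor at a finite boson number. The antinormally ordered expectation of $H_2$ per site can be brought arbitrarily close to $g_*$ in this way, because plaquettes between boxes contribute only a boundary term.

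Embed this state by the HP map and average over translations. As $N\to\infty$, $N\mathbb Eg$ tends to that expectation. The state is even in the bosons, so its hole density is $N\delta+O(1)$.

To correct the density, admix with weight $O(N^{-1/2})$ the coherent state $z^\circ$ of doping $\delta\pm N^{-1/2}$. That state has $\mathbb Eg=O(1/N)$, so the limit is unchanged.

In (B1) for $\hat G$, the subleading symbol has the same limiting mean in the trial state and in the ground state. The variational principle and (6) thus give $\limsup N\mathbb Eg\le g_*$ for the ground state.

Together with (C1), this has two consequences. First, $\mathcal C$ is the vacuum covariance. Second, $N\mathbb E(g-|R|^2)\to0$ for every cutoff. So the contribution to $N\mathbb Eg$ from outside any fixed neighborhood of $\mathcal M$ tends to zero.

### 3. Local observables

Let $O$ be a local, U(2)-invariant polynomial of degree $l$, and suppose that the lattice sum of its symbol $f$ is stationary at $z^\circ$. We claim that $\langle O\rangle$ is given, up to $o(N^{l-1})$, by the HP expansion of that sum through quadratic order, evaluated per site in the vacuum of $H_2$.

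The ground state is inversion invariant, so we may symmetrize $O$. The linear part of $f$ then has an even Fourier symbol $L(\mathbf q)$, a row of trigonometric polynomials. Stationarity gives $L(0)=0$, so $L$ vanishes to second order at $0$. Hence
$$L=(e^{iq_x}-1)L_x+(e^{iq_y}-1)L_y,\qquad L_x(0)=L_y(0)=0.$$

By invariance, the $\phi_1$ and $\xi_2$ components of $L$ vanish at $\mathbf Q$. In those components, add $c(e^{iq_y}-1)$ to $L_x$ and subtract $c(e^{iq_x}-1)$ from $L_y$, with $c=L_x(\mathbf Q)/2$. Now $L_x$ and $L_y$ annihilate all four Goldstone modes. They are therefore the differentials of smooth invariant local functions.

Subtract from $f$ the lattice divergence of these functions. This changes neither $\mathbb Ef$ nor the lattice sum. The result equals $f(z^\circ)$, plus a quadratic form in finitely many $R_x$, plus a remainder of third order in the distance to $\mathcal M$.

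By step 2, the remainder has mean $o(1/N)$, and the quadratic form is evaluated with the covariance $\mathcal C/N$. Also $\mathbb Ef_1\to f_1(z^\circ)$. These are exactly the terms of the HP expansion of (B1), since Toeplitz quantization orders the quadratic part antinormally. This proves the claim.

### 4. Conclusion

Apply step 3 to the energy density, minus the multiple of $m_i$ that makes its sum stationary. This gives $\mathcal E=N^2E_0+NE_1+o(N)$ for all nearby couplings. The function $\Omega$ is concave and smooth in the hoppings for $\mathbf q\ne0,\mathbf Q$, so $E_1$ is differentiable. Letting $N\to\infty$ and then $s\to0^\pm$ in (B7) gives the expansion of $K$.

Next apply step 3 to the right side of (4). The current has no linear HP term, and neither has $H$ after the same subtraction. The expansion of each nested commutator therefore begins with the corresponding commutator of quadratic operators. By the calculation in Sec. IV and the symmetry $q_x\leftrightarrow q_y$,
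$$\lim_{N\to\infty}\frac1N\int\omega^{2l}\mathcal S(d\omega)=2\int_qM^2\,\Omega^{2l-1}\qquad(l\ge1).$$

These are the even moments of a compactly supported measure on $[0,\infty)$, so $\omega^2\mathcal S/N$ converges weakly to it. That measure has no atoms, because $\Omega$ is analytic and nonconstant away from $0$ and $\mathbf Q$. Integrating $\omega^{-2}$ over $(\eta,\infty)$ gives the second formula in (13). The bound on $D$ follows from (5) on letting $\eta\to0$. ∎
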